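\documentclass[letterpaper,12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tnorm}[1]{\norm{#1}_{\mathrm{tr}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\hilb}{\mathcal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Stability of the Quantum No-Broadcasting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The no-broadcasting theorem says that a set of quantum states can be passed
on perfectly to two receivers only if it is classical.
This paper determines what remains of the theorem when a small error is
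allowed.
We prove that if a set with Holevo capacity at most $\chi$, where $\chi\geq8$,
can be broadcast with error $\varepsilon$, then a single measurement followed
by a state preparation reproduces every member of the set with error
$O(\varepsilon\log(\chi/\varepsilon))$, and we prove that this bound is
optimal.
In particular, the smallest error with which a strongly nonclassical set of
$d$-dimensional states can be broadcast is of order $1/\log\log d$.
We also show that a bounded number of approximately broadcastable states must
lie near commuting states, whatever the dimension.
\end{abstract}

%=============================================================================%

\section{Introduction} \label{sec:intro}

\emph{Broadcasting} is a task for one sender and two receivers.
The sender is handed a quantum system whose state is known only to belong to
some set $\A$, and must deliver one system to each receiver.
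The sender succeeds if each receiver's system, considered alone, is in the
original state.
The two delivered systems may be correlated or entangled in any way, so the
task is less demanding than cloning.

One strategy open to the sender is to measure the system and let each receiver
prepare a state that depends on the outcome.
This works perfectly when the states in $\A$ commute.
The no-broadcasting theorem of Barnum, Caves, Fuchs, Jozsa, and
Schumacher~\cite{BarnumC+96} asserts that no strategy works perfectly in any
other case.
Three properties of $\A$ are therefore equivalent: it can be broadcast, it
survives measurement and re-preparation, and its members commute.

These are exact properties, and the subject of this paper is their stability.
Suppose that $\A$ can be broadcast with error $\varepsilon$ in trace distance.
Must it survive measurement and re-preparation with an error that is small in
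terms of $\varepsilon$ alone?
If not, how does the answer depend on the size of the system?

Approximate broadcasting has been studied from several directions.
Lemm and Wilde~\cite{LemmW17} gave entropic limitations on broadcasting a pair
of states, and Piani~\cite{Piani16} used imperfect broadcasting to bound
quantum discord.
The work closest to our question concerns broadcasting to a large number $k$
of receivers.
Bae and Ac\'{\i}n~\cite{BaeA06} showed that measurement and re-preparation
becomes optimal as $k\to\infty$.
Bounds for finite $k$ are due to Chiribella and
D'Ariano~\cite{ChiribellaD06} and, in the context of quantum Darwinism, to
Brand\~ao, Piani, and Horodecki~\cite{BrandaoPH15} and Qi and
Ranard~\cite{QiR21}.
These bounds become effective once $k$ exceeds a power of the dimension $d$.
A two-receiver strategy can be iterated to serve $k$ receivers with error
$O(\varepsilon\log k)$, so they yield a measurement with error
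$O(\varepsilon\log(d/\varepsilon))$.
We know of no better published bound, and of no earlier example showing that
the dimension must appear at all.

Our main result answers both questions.
The relevant measure of size turns out to be the Holevo capacity of $\A$, which
is at most $\ln d$ and at most $\ln|\A|$.
Among sets with capacity at most $\chi$ (where $\chi\geq 8$) that can be
broadcast with error $\varepsilon$, the worst error for measurement and
re-preparation is
\[
\Theta\bigl(\min\{1,\ \varepsilon\log(\chi/\varepsilon)\}\bigr).
\]
Thus the no-broadcasting theorem has no dimension-free approximate form, but it
fails to have one only by a doubly logarithmic factor.
In terms of the dimension we also find the leading constant.
If every measurement strategy for a set of $d$-dimensional states has error at
least $g$, for a fixed $g\in(0,1)$, then every broadcasting strategy has error
at least $(g-o(1))/\log_2\log_2 d$, and some sets attain this value.
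For sets with a bounded number of elements we go further, and show that all
three properties above remain equivalent under approximation, uniformly in the
dimension.

The proof rests on the existence of one measurement that serves a whole set of
states.
Gutoski and Watrous~\cite{GutoskiW05}, in their study of competing provers,
used a separating hyperplane to produce one measurement that distinguishes two
convex sets of states, however an adversary chooses from them.
We apply their idea to reproducing states instead of distinguishing them.
If no measurement worked for all of $\A$, a hyperplane would supply a
probability distribution on $\A$ against which every measurement fails on
average.
Such a distribution has a Holevo information, and we rule it out by an entropy
argument.
That argument uses the chain rule in the manner of Brand\~ao and
Harrow~\cite{BrandaoH13}.
It is also close to the combination of recovery measurements and minimax used
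for shadow tomography by Jeronimo, Huang, and Liu~\cite{JeronimoHL26} (see
Ref.~\cite{GrewalP+26} for independent work on that problem).
They are given independent copies of a state, whereas the outputs of a
broadcasting strategy may be entangled, and we need a further step to handle
this.

Section~\ref{sec:defs} fixes the quantities to be compared.
Section~\ref{sec:measure} constructs the measurement, and
Section~\ref{sec:upper} applies it to broadcasting.
Section~\ref{sec:lower} gives the matching examples and derives the main
result.
Commuting approximations are the subject of Section~\ref{sec:commute}, and
Section~\ref{sec:conclusion} lists questions that we leave open.

%=============================================================================%

\section{Definitions} \label{sec:defs}

All Hilbert spaces in this paper have finite dimension, and a \emph{channel} is
a completely positive trace-preserving map.
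The trace distance between states is
$\Delta(\rho,\xi)=\frac12\tnorm{\rho-\xi}$.
It does not increase under channels, and it is unchanged when both states are
transposed.
A \emph{measure-and-prepare} channel is one of the form
\[
M(X)=\sum_z \tr(E_zX)\,\sigma_z ,
\]
where $\{E_z\}$ is a POVM with finitely many outcomes and each $\sigma_z$ is a
state.

Let $\A$ be a nonempty set of states on $\hilb{H}$.
For a channel $\Lambda$ from $\hilb{H}$ to $\hilb{H}\otimes\hilb{H}$, write
$\Lambda_1$ and $\Lambda_2$ for the channels that keep only the first or only
the second output.
The \emph{broadcasting error} and the \emph{measurement error} of $\A$ are
\[
\beta(\A)=\min_{\Lambda}\,\sup_{\rho\in\A}\,\max_{a\in\{1,2\}}
\Delta(\rho,\Lambda_a(\rho))
\qquad\text{and}\qquad
\gamma(\A)=\min_{M}\,\sup_{\rho\in\A}\Delta(\rho,M(\rho)),
\]
where $M$ ranges over measure-and-prepare channels from $\hilb{H}$ to itself.
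For a finite set $\A=\{\rho_1,\dots,\rho_s\}$ we also let $\alpha(\A)$ be the
minimum of $\max_i\Delta(\rho_i,\rho_i')$ over pairwise commuting states
$\rho_1',\dots,\rho_s'$ on $\hilb{H}$.
Preparing each $\sigma_z$ twice shows that $\beta(\A)\leq\gamma(\A)$.
Measuring in a common eigenbasis of the states $\rho_i'$ shows that
$\gamma(\A)\leq2\alpha(\A)$.
Our concern is with inequalities in the other direction.

For positive semidefinite $X$ and $Y$, with the support of $X$ contained in
that of $Y$, the relative entropy is $D(X\|Y)=\tr X(\ln X-\ln Y)$.
It does not increase when a channel is applied to both arguments; we refer to
this as \emph{data processing}.
An \emph{ensemble} $(p_i,\rho_i)$ is a finite list of states with positive
probabilities.
Its \emph{Holevo information} is
\[
\sum_i p_i\,D(\rho_i\|\tau),\qquad\text{where }\ \tau=\sum_ip_i\rho_i .
\]
Replacing $\tau$ by another state can only increase this sum.
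The \emph{Holevo capacity} $\chi(\A)$ is the supremum of the Holevo information
over ensembles drawn from $\A$.
It is at most $\ln\dim(\hilb{H})$ and at most $\ln|\A|$, and it does not
increase when a channel is applied to the members of $\A$.
Proofs of these standard properties can be found in Ref.~\cite{Watrous18}.

%=============================================================================%

\section{Measuring Sets of Symmetric States} \label{sec:measure}

A state $\rho$ on $\hilb{K}^{\otimes k}$ is \emph{symmetric} if it is unchanged
by every permutation of its $k$ registers.
We then write $\rho^{(t)}$ for its reduced state on any $t$ of them.
Such states arise when one system is broadcast to $k$ receivers.
We show in this section that, for any set of symmetric states whose capacity is
small compared with $k$, one measurement of the $k$ registers suffices to
prepare $\rho^{(1)}$ approximately.
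The dimension of $\hilb{K}$ will play no role.

Two known facts are needed.
The first is the separation theorem~\cite{Rockafellar70}, in the form used in
Ref.~\cite{GutoskiW05}.

\begin{fact} \label{fact:hyperplane}
If $\mathcal{U},\mathcal{V}\subseteq\mathbb{R}^n$ are disjoint nonempty convex
sets, $\mathcal{U}$ is compact, and $\mathcal{V}$ is open, then there are
$p\in\mathbb{R}^n$ and $a\in\mathbb{R}$ with
$\langle p,u\rangle\geq a>\langle p,v\rangle$ for all $u\in\mathcal{U}$ and
$v\in\mathcal{V}$.
\end{fact}

For the second, call a channel with output space $\hilb{K}$
\emph{$n$-extendible} if it equals each of the $n$ marginals of some channel
with output space $\hilb{K}^{\otimes n}$.
The $n$-extendible channels form a compact convex set, which shrinks as $n$
grows.
The following is the channel form~\cite{BaeA06,HorodeckiSR03} of the fact that
a state with symmetric extensions of every order is
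separable~\cite{DohertyPS04}.

\begin{fact} \label{fact:extend}
A channel is measure-and-prepare if and only if it is $n$-extendible for every
$n$.
In particular, the measure-and-prepare channels between two given spaces form a
compact convex set.
\end{fact}

We begin with a way to predict one register from others.
Let $\tau$ be a state on $\hilb{G}\otimes\hilb{K}$, and let $P$ project onto
the support of its reduced state $\tau_{\hilb{G}}$.
Define a completely positive map on operators on $\hilb{G}$ by
\begin{equation} \label{eq:theta}
\Theta(X)=\int_0^\infty
(\tau_{\hilb{G}}+uI)^{-1}\,PXP\,(\tau_{\hilb{G}}+uI)^{-1}\,du .
\end{equation}
On the support of $\tau_{\hilb{G}}$ this is the derivative of the logarithm at
$\tau_{\hilb{G}}$.
It satisfies $\Theta(\tau_{\hilb{G}})=P$ and
$\tr(\Theta(X)Y)=\tr(X\Theta(Y))$.
Beigi and Tomamichel~\cite{BeigiT23} used this map as a decoder.
The next lemma is a one-register form of the recovery inequalities of
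Refs.~\cite{SutterBT17,JungeR+18}, and we include a short proof.

\begin{lemma} \label{lemma:predict}
Let $\rho$ be a state on $\hilb{G}\otimes\hilb{K}$ whose support is contained
in that of $\tau$.
Then $\hat\rho=\tr_{\hilb{G}}[(\Theta(\rho_{\hilb{G}})\otimes I)\tau]$ is a
state on $\hilb{K}$, and
\[
2\,\Delta(\rho_{\hilb{K}},\hat\rho)^2\leq
D(\rho\|\tau)-D(\rho_{\hilb{G}}\|\tau_{\hilb{G}}).
\]
\end{lemma}

\begin{proof}
We may shrink $\hilb{G}$ so that $P=I$.
The operator $\hat\rho$ is positive semidefinite because
$\Theta(\rho_{\hilb{G}})$ is, and its trace is
$\tr(\rho_{\hilb{G}}\Theta(\tau_{\hilb{G}}))=1$.

Let $\{\ket{y}\}$ be an orthonormal eigenbasis of $\rho_{\hilb{K}}-\hat\rho$.
The distributions $a_y=\bra{y}\rho_{\hilb{K}}\ket{y}$ and
$b_y=\bra{y}\hat\rho\ket{y}$ are at total variation distance
$\Delta(\rho_{\hilb{K}},\hat\rho)$.
Let $\rho_y=(I\otimes\bra{y})\rho(I\otimes\ket{y})$, and define $\tau_y$ in the
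same way.
For arbitrary real numbers $f_y$, the operator $W=\sum_ye^{f_y}\tau_y$ is
positive definite.
We apply data processing twice, first measuring $y$ and then discarding it:
\[
D(\rho\|\tau)\geq\sum_yD(\rho_y\|\tau_y)
=\sum_yD(\rho_y\|e^{f_y}\tau_y)+\sum_ya_yf_y
\geq D(\rho_{\hilb{G}}\|W)+\sum_ya_yf_y .
\]
The logarithm is operator concave, so it lies below its tangent at
$\tau_{\hilb{G}}$.
That is, $\ln W\leq\ln\tau_{\hilb{G}}+\Theta(W)-I$.
We also have
$\tr(\rho_{\hilb{G}}\Theta(W))=\tr(\Theta(\rho_{\hilb{G}})W)
=\sum_yb_ye^{f_y}$.
Hence
\[
D(\rho\|\tau)-D(\rho_{\hilb{G}}\|\tau_{\hilb{G}})
\geq\sum_ya_yf_y-\sum_yb_ye^{f_y}+1 .
\]
The supremum of the right side over $f$ is $\sum_ya_y\ln(a_y/b_y)$, and
Pinsker's inequality finishes the proof.
\end{proof}

When $\tau$ is separable, the map $\rho_{\hilb{G}}\mapsto\hat\rho$ is already
given by a measurement and a preparation.
This is the situation for independent copies of an unknown state.
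For entangled $\tau$ we can use the map only to enlarge the number of
registers.
The point is that a third of the registers suffice to predict the other two
thirds, and that all three thirds can do so at once.
Transposes below are taken in a fixed basis of $\hilb{K}$ and its tensor
powers.

\begin{lemma} \label{lemma:double}
Let $(p_i,\rho_i)$ be an ensemble of symmetric states on
$\hilb{K}^{\otimes3m}$ with Holevo information at most $\chi$.
There is a channel $\Gamma$ from $\hilb{K}^{\otimes3m}$ to
$\hilb{K}^{\otimes6m}$, all of whose outputs are symmetric, such that
\[
\sum_ip_i\,\Delta\Bigl(\rho_i^{(1)},\bigl(\Gamma(\rho_i)^{(1)}\bigr)^{\T}\Bigr)
\leq\sqrt{\frac{\chi}{2m}} .
\]
\end{lemma}

\begin{proof}
Let $\tau=\sum_ip_i\rho_i$ and
$\chi_t=\sum_ip_iD(\rho_i^{(t)}\|\tau^{(t)})$.
Since $\chi_0=0$ and $\chi_m\leq\chi$, some $t\in\{0,\dots,m-1\}$ satisfies
$\chi_{t+1}-\chi_t\leq\chi/m$.
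Put $\hilb{G}=\hilb{K}^{\otimes t}$, and define $P$ and $\Theta$ as in
\eqref{eq:theta} with $\tau_{\hilb{G}}=\tau^{(t)}$.
Let
$\hat\rho_i=\tr_{\hilb{G}}[(\Theta(\rho_i^{(t)})\otimes I)\tau^{(t+1)}]$.
Lemma~\ref{lemma:predict}, applied to $\rho_i^{(t+1)}$ and $\tau^{(t+1)}$, and
the concavity of the square root give
\begin{equation} \label{eq:step}
\sum_ip_i\,\Delta(\rho_i^{(1)},\hat\rho_i)
\leq\sqrt{\frac{\chi_{t+1}-\chi_t}{2}}\leq\sqrt{\frac{\chi}{2m}} .
\end{equation}

Now define a map from $t$ registers to $2m$ registers by
\[
\Phi(X)=
\Bigl(\tr_{\hilb{G}}\bigl[(\Theta(X)\otimes I)\,\tau^{(t+2m)}\bigr]\Bigr)^{\T}
+\tr\bigl((I-P)X\bigr)\,\tau^{(2m)} .
\]
The map $Y\mapsto(\tr_{\hilb{G}}[(Y\otimes I)\tau^{(t+2m)}])^{\T}$ has as its
Choi operator the full transpose of $\tau^{(t+2m)}$, which is positive
semidefinite.
Therefore $\Phi$ is completely positive.
The first term of $\Phi(X)$ has trace $\tr(PX)$, so $\Phi$ is a channel.
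On input $\rho_i^{(t)}$ the second term vanishes, and by the symmetry of $\tau$
each of the $2m$ output registers is in the state $\hat\rho_i^{\,\T}$.

The channel $\Gamma$ acts as follows.
\begin{enumerate}
\item Split the $3m$ registers into three blocks of $m$ registers.
\item In each block, apply $\Phi$ to the first $t$ registers and discard the
rest.
\item Permute the $6m$ resulting registers uniformly at random.
\end{enumerate}
Because $\rho_i$ is symmetric, each use of $\Phi$ receives the reduced state
$\rho_i^{(t)}$.
Thus $\Gamma(\rho_i)^{(1)}=\hat\rho_i^{\,\T}$, and the lemma follows from
\eqref{eq:step}.
\end{proof}

Each doubling costs less than the one before it, so the process can be
continued indefinitely.

\begin{lemma} \label{lemma:ensemble}
Let $(p_i,\rho_i)$ be an ensemble of symmetric states on $\hilb{K}^{\otimes k}$
with Holevo information at most $\chi$.
Some measure-and-prepare channel $M$ satisfies
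$\sum_ip_i\,\Delta(\rho_i^{(1)},M(\rho_i))\leq6\sqrt{\chi/k}$.
\end{lemma}

\begin{proof}
If $k\leq2$, let $M$ always output $\sum_ip_i\rho_i^{(1)}$.
By Pinsker's inequality its average error is at most $\sqrt{\chi/2}$.

If $k\geq3$, let $m=\lfloor k/3\rfloor\geq k/5$.
Discard all but $3m$ registers, and apply Lemma~\ref{lemma:double} repeatedly,
each time to the ensemble produced by the previous step.
The Holevo information stays at most $\chi$ by data processing.
Let $N_j$ be the channel that performs the first $j$ steps and keeps one output
register.
It is $(3m2^j)$-extendible.
When $j$ is even the transposes cancel in pairs, and the triangle inequality
gives
\[
\sum_ip_i\,\Delta\bigl(\rho_i^{(1)},N_j(\rho_i)\bigr)
\leq\sum_{r=0}^{\infty}\sqrt{\frac{\chi}{2^{r+1}m}}
=(1+\sqrt2)\sqrt{\frac{\chi}{m}}\leq6\sqrt{\frac{\chi}{k}} .
\]
The channels $N_2,N_4,\dots$ all have the same input and output spaces, so a
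subsequence converges to a channel $M$, which obeys the same bound.
This limit is $n$-extendible for every $n$, and Fact~\ref{fact:extend} shows
that it is measure-and-prepare.
\end{proof}

The measurement just constructed depends on the probabilities $p_i$.
A separating hyperplane removes this dependence.

\begin{theorem} \label{theorem:single}
Let $\A$ be a nonempty set of symmetric states on $\hilb{K}^{\otimes k}$.
There is one measure-and-prepare channel $M$ such that
\[
\Delta\bigl(\rho^{(1)},M(\rho)\bigr)\leq6\sqrt{\chi(\A)/k}
\qquad\text{for every }\rho\in\A .
\]
\end{theorem}

\begin{proof}
Let $\mathcal{M}$ be the set of measure-and-prepare channels from
$\hilb{K}^{\otimes k}$ to $\hilb{K}$.
It is compact, and each $\rho\in\A$ imposes a closed condition on $M$.
It is therefore enough to satisfy the conditions imposed by finitely many
states $\rho_1,\dots,\rho_n\in\A$.
Write $e_i(M)=\Delta(\rho_i^{(1)},M(\rho_i))$ and
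$g=\min_{M\in\mathcal{M}}\max_ie_i(M)$, and define
\begin{align*}
\mathcal{U}&=\{u\in[0,1]^n:\text{some }M\in\mathcal{M}\text{ has }
e_i(M)\leq u_i\text{ for all }i\},\\
\mathcal{V}&=\{v\in\mathbb{R}^n:v_i<g\text{ for all }i\}.
\end{align*}
Each $e_i$ is continuous and convex, so $\mathcal{U}$ is compact and convex.
The set $\mathcal{V}$ is open, convex, and disjoint from $\mathcal{U}$.

Take $p$ and $a$ from Fact~\ref{fact:hyperplane}.
The vector $p$ is nonzero, and it has no negative entry because $\mathcal{V}$
is unbounded below in each coordinate.
After rescaling, $p$ is a probability vector and
$a\geq\sup_{v\in\mathcal{V}}\langle p,v\rangle=g$.
Every $M\in\mathcal{M}$ then satisfies $\sum_ip_ie_i(M)\geq g$.
The states $\rho_i$ with $p_i>0$ form an ensemble with Holevo information at
most $\chi(\A)$, so Lemma~\ref{lemma:ensemble} gives
$g\leq6\sqrt{\chi(\A)/k}$.
\end{proof}

%=============================================================================%

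\section{From Broadcasting to Measurement} \label{sec:upper}

To use Theorem~\ref{theorem:single} we must turn two receivers into many.
We do this by feeding the outputs of a broadcasting channel back into it.
The error grows linearly with the number of generations, while the number of
receivers grows exponentially and the capacity does not grow at all.

\begin{theorem} \label{theorem:upper}
For every nonempty set of states $\A$ and every integer $j\geq0$,
\begin{equation} \label{eq:upper}
\gamma(\A)\leq j\,\beta(\A)+6\sqrt{2^{-j}\chi(\A)} .
\end{equation}
Consequently, if $\beta(\A)\leq\varepsilon$ and $\chi(\A)\leq\chi$, where
$\varepsilon>0$, then
\begin{equation} \label{eq:upper2}
\gamma(\A)\leq\varepsilon\log_2\bigl(1+\chi/\varepsilon^2\bigr)+7\varepsilon .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda$ attain $\beta(\A)$, and let $\Xi$ be the following channel.
Starting from one register, it repeats $j$ times the operation of applying
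$\Lambda$ to every register present.
It then permutes the $2^j$ registers uniformly at random.

Before the permutation, the state of each register is obtained from the input
by a composition of $j$ channels from $\{\Lambda_1,\Lambda_2\}$.
For $\rho\in\A$ and any state $\xi$ we have
\[
\Delta(\rho,\Lambda_a(\xi))
\leq\Delta(\rho,\Lambda_a(\rho))+\Delta(\Lambda_a(\rho),\Lambda_a(\xi))
\leq\beta(\A)+\Delta(\rho,\xi).
\]
By induction and convexity,
$\Delta(\rho,\Xi(\rho)^{(1)})\leq j\beta(\A)$ for all $\rho\in\A$.

The set $\Xi(\A)$ consists of symmetric states on $2^j$ registers and has
capacity at most $\chi(\A)$.
Let $M$ be the channel that Theorem~\ref{theorem:single} provides for it.
The composition $M\circ\Xi$ is again measure-and-prepare, and the triangle
inequality gives \eqref{eq:upper}.
For \eqref{eq:upper2}, take $j=\lceil\log_2(1+\chi/\varepsilon^2)\rceil$.
\end{proof}

%=============================================================================%

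\section{Optimality} \label{sec:lower}

One might suspect that the logarithm in Theorem~\ref{theorem:upper} comes only
from our method of iteration.
We now show that it is necessary.

The example is a supply of copies of an unknown pure state, in which the number
of copies is a random power of two.
Giving half of the supply to each receiver barely changes the distribution of
that number.
Yet even the largest supply is too small to reveal the state to a measurement.
The device of spreading a resource over many levels, so that a shift by one
level is hard to notice, is borrowed from entanglement
embezzlement~\cite{vanDamH03,LeungTW13}.
The bound on measurements is the standard one for estimating a pure
state~\cite{BrussM99}.

\begin{theorem} \label{theorem:lower}
For every integer $\ell\geq2$ and every $\delta\in[2^{-\ell},1]$ there is a set
$\A$ of states, on a space of dimension at most $2^{1+\ell2^\ell}$, such that
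\[
\beta(\A)\leq\delta/\ell,\qquad
\gamma(\A)\geq(1-2^{1-\ell})\,\delta,\qquad
\chi(\A)\leq2^{\ell+1}\delta .
\]
\end{theorem}

\begin{proof}
Let $q=4^\ell$.
Let $\Pi_n$ project onto the symmetric subspace of
$(\mathbb{C}^q)^{\otimes n}$, which has dimension
$d_n=\binom{q+n-1}{n}\leq q^n$.
Set $n_0=0$ and $n_j=2^{j-1}$ for $1\leq j\leq\ell$.
Let $\hilb{H}$ be the direct sum of the ranges of
$\Pi_{n_0},\dots,\Pi_{n_\ell}$, and call its summands \emph{levels}
$0,\dots,\ell$.
Its dimension is at most $2q^{n_\ell}=2^{1+\ell2^\ell}$.
Level $0$ is one-dimensional, and we write $\omega$ for its only state.
The set $\A$ consists of the states
\[
\rho_\psi=(1-\delta)\,\omega\ \oplus\ \bigoplus_{j=1}^{\ell}
\frac{\delta}{\ell}\,\psi^{\otimes n_j},
\]
where $\psi$ ranges over the rank-one projections on $\mathbb{C}^q$.

To broadcast $\A$, first measure the level $j$.
If $j\leq1$, give $\omega$ to both receivers.
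If $j\geq2$, give half of the $n_j$ tensor factors to each receiver.
This is a channel into $\hilb{H}\otimes\hilb{H}$, because the range of
$\Pi_{2n}$ lies in the range of $\Pi_n\otimes\Pi_n$.
Each receiver obtains $\rho_\psi$, except that the weight $\delta/\ell$ of
level $\ell$ has moved to level $0$.
Thus $\beta(\A)\leq\delta/\ell$.

To bound the capacity, let $\tau$ be obtained from $\rho_\psi$ by replacing
each $\psi^{\otimes n_j}$ with $\Pi_{n_j}/d_{n_j}$.
For every $\psi$,
\[
D(\rho_\psi\|\tau)=\frac{\delta}{\ell}\sum_{j=1}^\ell\ln d_{n_j}
\leq\frac{\delta}{\ell}\,2^\ell\ln q\leq2^{\ell+1}\delta ,
\]
and so $\chi(\A)\leq2^{\ell+1}\delta$.

It remains to consider a measure-and-prepare channel $M$, given by $\{E_z\}$
and $\{\sigma_z\}$.
Let $R$ be the trace non-increasing map that measures the level, outputs zero
on level $0$, and otherwise keeps only the first tensor factor.
For each $\psi$, the function $\xi\mapsto\tr(\psi R(\xi))$ is the acceptance
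probability of a test, and this test accepts $\rho_\psi$ with probability
$\delta$.

Choose $\psi$ according to the unitarily invariant measure, for which
$\E\,\psi^{\otimes n}=\Pi_n/d_n$.
Fix a level, with $n$ tensor factors, and let $E_z'$ be the compression of
$E_z$ to that level.
Then $\sum_z\tr E_z'=d_n$, and therefore
\[
\E\tr\bigl(\psi\,R(M(\psi^{\otimes n}))\bigr)
=\sum_z\frac{\tr[(E_z'\otimes R(\sigma_z))\Pi_{n+1}]}{d_{n+1}}
\leq\frac{d_n}{d_{n+1}}=\frac{n+1}{q+n}\leq\frac{n+1}{q}.
\]
Averaging over the levels, and using $\delta\geq2^{-\ell}$, we obtain
\[
\E\tr\bigl(\psi\,R(M(\rho_\psi))\bigr)
\leq\frac{1+\delta2^{\ell-1}}{4^\ell}\leq2^{1-\ell}\delta .
\]
For some $\psi$ the test thus shows that
$\Delta(\rho_\psi,M(\rho_\psi))\geq(1-2^{1-\ell})\delta$.
\end{proof}

With $\delta=1$ and $\ell\to\infty$, the broadcasting error of these sets tends
to $0$ while their measurement error tends to $1$.
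Together, Theorems~\ref{theorem:upper} and~\ref{theorem:lower} give the main
result of the paper.

\begin{cor} \label{cor:main}
Let $0<\varepsilon\leq1$ and $\chi\geq8$.
Let $G(\varepsilon,\chi)$ be the supremum of $\gamma(\A)$ over all sets $\A$,
in any dimension, with $\beta(\A)\leq\varepsilon$ and $\chi(\A)\leq\chi$.
Then
\[
\tfrac16\min\{1,\ \varepsilon\log_2(\chi/\varepsilon)\}
\ \leq\ G(\varepsilon,\chi)\ \leq\
\min\{1,\ 5\varepsilon\log_2(\chi/\varepsilon)\} .
\]
\end{cor}

\begin{proof}
The upper bound follows from \eqref{eq:upper2}, because
$1+\chi/\varepsilon^2\leq(\chi/\varepsilon)^2$ and
$\log_2(\chi/\varepsilon)\geq3$.

For the lower bound, let $\ell$ be the largest integer with
$2^{\ell+1}\min\{1,\varepsilon\ell\}\leq\chi$, and put
$\delta=\min\{1,\varepsilon\ell\}$.
We have $\ell\geq2$ since $\chi\geq8$, and maximality gives
\[
2^{\ell+2}\min\{1,\varepsilon(\ell+1)\}>\chi .
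\]
The minimum here is at most $2\delta$, which shows that $\delta>2^{-\ell}$.
It is also at most $\varepsilon2^\ell$, which shows that
$\log_2(\chi/\varepsilon)<2\ell+2\leq3\ell$.
The set given by Theorem~\ref{theorem:lower} therefore has
$\beta(\A)\leq\varepsilon$, $\chi(\A)\leq\chi$, and
$\gamma(\A)\geq\delta/2\geq\frac16\min\{1,\varepsilon\log_2(\chi/\varepsilon)\}$.
\end{proof}

In terms of the dimension, the two theorems agree even in the leading constant.

\begin{cor} \label{cor:dimension}
Fix $g\in(0,1)$.
Let $b(d)$ be the infimum of $\beta(\A)$ over all sets $\A$ of states in
dimension at most $d$ with $\gamma(\A)\geq g$.
Then, as $d\to\infty$,
\[
b(d)=\frac{g+o(1)}{\log_2\log_2d} .
\]
\end{cor}

\begin{proof}
Write $L=\log_2d$, so that $\chi(\A)\leq L$.
In \eqref{eq:upper} take $j=\lceil\log_2L+2\log_2\log_2L\rceil$.
This gives $g\leq j\,b(d)+6/\log_2L$, where $j=(1+o(1))\log_2L$.

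Conversely, let $\ell$ be the largest integer with $1+\ell2^\ell\leq L$, so
that $\ell=(1-o(1))\log_2L$.
For large $d$, Theorem~\ref{theorem:lower} applies with
$\delta=g/(1-2^{1-\ell})$ and gives $b(d)\leq\delta/\ell$.
\end{proof}

%=============================================================================%

\section{Commuting Approximations} \label{sec:commute}

The no-broadcasting theorem is usually stated for two states, with the
conclusion that they commute.
In this section we prove an approximate version of that statement, for any
fixed number of states, in which the dimension does not appear.

By Theorem~\ref{theorem:upper} we may start from a measure-and-prepare channel
that nearly fixes the states.
We merge those outcomes of its measurement that carry nearly the same
information about the input.
The merged measurement is then almost repeatable, and hence close to a
projective measurement.
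The last step uses the following theorem of de la Salle~\cite{delaSalle22},
which we state in finite dimensions.

\begin{fact} \label{fact:orth}
Let $\tau$ be a state and $\{F_c\}$ a POVM with
$\sum_c\tr(\tau F_c^2)\geq1-\kappa$.
There is a projective measurement $\{P_c\}$ on the same space, in which some
$P_c$ may be zero, such that $\sum_c\tr(\tau(F_c-P_c)^2)\leq9\kappa$.
\end{fact}

\begin{theorem} \label{theorem:commute}
Every set $\A=\{\rho_1,\dots,\rho_s\}$ satisfies
$\alpha(\A)\leq18\,(s^5\gamma(\A))^{1/6}$.
\end{theorem}

\begin{proof}
It suffices to prove that $\alpha(\A)\leq18\eta$, where
$\eta=(s^5\gamma)^{1/6}$, for every $\gamma\in(0,1]$ with
$\gamma\geq\gamma(\A)$.
Let $M$, given by $\{E_z\}$ and $\{\sigma_z\}$, have error at most $\gamma$ on
$\A$.
Put $p_i(z)=\tr(E_z\rho_i)$ and $p(z)=\frac1s\sum_ip_i(z)$.
For each $z$ choose a probability vector $\pi_z\in\mathbb{R}^s$ such that
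$p_i(z)=s\,p(z)\,\pi_z(i)$ for all $i$.

Draw $z$ from $p$, and let $w$ be the outcome of measuring $\sigma_z$ with the
same POVM.
The distribution $p_i'(w)=\tr(E_wM(\rho_i))$ is within total variation distance
$\gamma$ of $p_i$, and $w$ has distribution $\frac1s\sum_ip_i'$.
It follows that $\E\norm{\pi_w}_2^2\leq\E\norm{\pi_z}_2^2+\gamma$ and
\[
\E\langle\pi_z,\pi_w\rangle=\frac1s\sum_{i,w}p_i'(w)\,\pi_w(i)
\geq\frac1s\sum_{i,w}p_i(w)\,\pi_w(i)-\gamma
=\E\norm{\pi_z}_2^2-\gamma .
\]
Hence $\E\norm{\pi_z-\pi_w}_2^2\leq3\gamma$, and so
$\E\norm{\pi_z-\pi_w}_1\leq\sqrt{3s\gamma}$.

Divide $\mathbb{R}^s$ into cubes of side $\eta/s$ by a uniformly shifted grid.
Two points $x$ and $y$ land in different cubes with probability at most
$s\norm{x-y}_1/\eta$.
We can therefore fix a shift for which $\pi_z$ and $\pi_w$ land in different
cubes with probability at most
\[
\kappa=s\sqrt{3s\gamma}/\eta=\sqrt3\,\eta^2/s .
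\]
For each cube $c$ that contains some $\pi_z$, let
$F_c=\sum_{z:\pi_z\in c}E_z$ and $\tau_c=\sum_{z:\pi_z\in c}p(z)\sigma_z$.
Then $\tau=\sum_c\tau_c$ is a state, and $\sum_c\tr(\tau_cF_c)\geq1-\kappa$.
As $\tau\geq\tau_c$ and $F_c^2\geq2F_c-I$, we have
$\sum_c\tr(\tau F_c^2)\geq1-2\kappa$.
Let $\{P_c\}$ be given by Fact~\ref{fact:orth}, and put
$e_c=\tr(\tau_c(I-P_c))$.
Since $I-P_c=(I-P_c)^2\leq2(I-F_c)^2+2(F_c-P_c)^2$,
\[
\sum_ce_c\leq2\sum_c\tr(\tau_c(I-F_c))+2\sum_c\tr(\tau(F_c-P_c)^2)
\leq38\kappa .
\]

From now on we omit the cubes with $\tau_c=0$.
Let $a_{i,c}\in[0,s]$ be the average of $s\pi_z(i)$, weighted by $p(z)$, over
those $z$ with $\pi_z\in c$.
Define
\[
\omega_i=\sum_ca_{i,c}\,\tau_c
\qquad\text{and}\qquad
\xi_i=\sum_ca_{i,c}\,P_c\tau_cP_c .
\]
Each $\omega_i$ is a state.
We have $M(\rho_i)=\sum_zs\pi_z(i)\,p(z)\sigma_z$, and
$|s\pi_z(i)-a_{i,c}|\leq\eta$ whenever $\pi_z\in c$.
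Thus $\Delta(M(\rho_i),\omega_i)\leq\eta/2$.
The gentle measurement inequality
$\tnorm{\tau_c-P_c\tau_cP_c}\leq2\sqrt{e_c\tr\tau_c}$ and the Cauchy--Schwarz
inequality give
\[
\tnorm{\omega_i-\xi_i}
\leq2\Bigl(\sum_ca_{i,c}\tr\tau_c\Bigr)^{1/2}
\Bigl(\sum_ca_{i,c}\,e_c\Bigr)^{1/2}
\leq2\sqrt{38s\kappa}\leq16.5\,\eta .
\]

The operators $P_c\tau_cP_c$ have orthogonal supports and do not depend on $i$.
The states $\rho_i'=\xi_i+(1-\tr\xi_i)\,I/\dim(\hilb{H})$ therefore commute.
Because $0\leq1-\tr\xi_i\leq\tnorm{\omega_i-\xi_i}$, we have
$\Delta(\omega_i,\rho_i')\leq16.5\,\eta$.
Finally $\gamma\leq\eta$, so that
$\Delta(\rho_i,\rho_i')\leq\gamma+\eta/2+16.5\,\eta\leq18\eta$.
\end{proof}

A set of $s$ states has capacity at most $\ln s$.
Theorems~\ref{theorem:upper} and~\ref{theorem:commute} thus have the following
consequence.

\begin{cor} \label{cor:commute}
If $s$ states, in any dimension, can be broadcast with error $\varepsilon>0$,
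then there are $s$ pairwise commuting states that approximate them, one for
one, to within trace distance
\[
18\,s^{5/6}
\Bigl(\varepsilon\log_2\bigl(1+\varepsilon^{-2}\ln s\bigr)
+7\varepsilon\Bigr)^{1/6} .
\]
\end{cor}

%=============================================================================%

\section{Conclusion} \label{sec:conclusion}

We have determined, up to a constant factor, how well a set of states can be
measured and re-prepared when it can be approximately broadcast.
The loss is logarithmic in the Holevo capacity, and hence doubly logarithmic in
the dimension.
Our bound on commuting approximations is free of the dimension, but we do not
claim that it is sharp.
We close with some questions.
\begin{itemize}
\item
For two states, what is the largest exponent $c$ for which
$\alpha(\A)=O(\beta(\A)^c)$ in all dimensions?
Corollary~\ref{cor:commute} allows every $c<1/6$.
\item
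Can the power of $s$ in Theorem~\ref{theorem:commute} be replaced by a power of
$\log s$, or by a function of the capacity?
\item
The measurement in Theorem~\ref{theorem:single} is obtained from a limit and a
compactness argument.
For which succinctly described sets of states can such a measurement be
implemented efficiently?
\end{itemize}

%=============================================================================%

\end{document}
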